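\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{setting}[lemma]{Setting}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\act}{\mathfrak a}
\newcommand{\gauss}{\mathsf n}
\newcommand{\eps}{\varepsilon}

\title{Non-convergence of the deep BSDE method for\\
decoupled forward-backward stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
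The deep BSDE method solves backward stochastic differential equations (BSDEs)
by training neural networks to match the terminal condition. For decoupled
equations with Lipschitz coefficients, a small loss is known to imply a small
error. Whether training reaches a small loss has remained open. We show that in
general it does not. We construct a scalar decoupled equation whose loss has a
spurious local minimum in function space, uniformly along arbitrarily fine time
grids. The starting point is deterministic, the nonlinearity is independent of
$z$, and the coefficients have bounded derivatives up to any prescribed order.
Stochastic gradient descent with small square-summable step sizes, started in an
explicit open set, stays near this minimum forever with high probability. This
holds for networks of every depth and width with ReLU or bounded activation, and
with all layers trained. The construction exploits that the simulated backward
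component can remember information which the forward diffusion has lost.
\end{abstract}

\tableofcontents

\section{Introduction}
Backward stochastic differential equations (BSDEs) describe value functions of
control problems, prices in nonlinear market models, and solutions of semilinear
parabolic partial differential equations (PDEs); see \cite{PP90,EPQ97}. Two
families of methods are in use for high-dimensional BSDEs. Nonlinear Monte Carlo
methods come with complete proofs: multilevel Picard approximations converge at
polynomial cost for semilinear PDEs \cite{HJKN20}, for BSDEs with Brownian
forward process \cite{HJKN21}, and for decoupled forward-backward stochastic
differential equations (FBSDEs) \cite{HN22}. For gradient-dependent
nonlinearities see \cite{BDFJK26}.

The second family originates in the deep BSDE method of E, Han, and Jentzen
\cite{EHJ17,HJE18}. Han and Long \cite{HL20} proved that its error is controlled
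by its loss and that sufficiently expressive networks admit a small loss. What is
missing is a proof that training finds such networks. Hutzenthaler and Nguyen
\cite{HN22} name the absence of a convergence proof as a motivation for their
scheme, and the review \cite{HJE25} singles out the optimization error as a
central open problem.

There has been evidence in both directions. For methods which minimize a PDE
residual, gradient descent converges in the limit of wide networks for linear and
certain nonlinear equations \cite{JSC23,SSC26}. On the other hand, numerical
failures of the deep BSDE method are reported in \cite{AAO23,AAO25,NHO24}, mainly
for coupled equations. There are also general non-convergence theorems for the
training of ReLU networks \cite{CJR21,JR24}. These rest on inactive neurons, so
they concern the parametrization and not the BSDE. To the best of our knowledge,
no obstruction was known for smooth decoupled FBSDEs which persists for all
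network sizes and on arbitrarily fine grids.

In this article we construct such an obstruction. Our contributions are the
following.
\begin{enumerate}[(i)]
\item We exhibit a scalar decoupled FBSDE with a $z$-independent nonlinearity and
bounded, regular coefficients for which the deep BSDE loss has a spurious strict
local minimum among Lipschitz controls. No network architecture enters this
statement, and its constants do not depend on the number of time steps.
\item We prove that stochastic gradient descent (SGD), with or without momentum,
is trapped by this minimum for all time. We take no infinite-width limit and do
not assume that the iterates are bounded.
\item We show that the barrier around the minimum survives small perturbations of
the coefficients. In particular it occurs for infinitely differentiable,
uniformly elliptic equations; see Corollary~\ref{c:robust}.
\end{enumerate}

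We first recall the method. Let $T\in(0,\infty)$, $d\in\N=\{1,2,\ldots\}$, and let
$W$ be a standard $d$-dimensional Brownian motion with augmented filtration
$(\cF_t)_{t\in[0,T]}$. We write $|\cdot|$ for Euclidean and Frobenius norms. Given
Lipschitz continuous $\mu\colon[0,T]\times\R^d\to\R^d$,
$\sigma\colon[0,T]\times\R^d\to\R^{d\times d}$,
$f\colon[0,T]\times\R^d\times\R\to\R$, and $g\colon\R^d\to\R$, let $(X,Y,Z)$ be
the square-integrable adapted solution of
\begin{equation}\label{e:fbsde}
\begin{split}
X_t&=\int_0^t\mu(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\\
Y_t&=g(X_T)+\int_t^Tf(s,X_s,Y_s)\,ds-\int_t^TZ_s\cdot dW_s.
\end{split}
\end{equation}
For $N\in\N$ let $h=T/N$, $t_n=nh$, and $\Delta W_n=W_{t_{n+1}}-W_{t_n}$. A
\emph{control} is a tuple $v=(y,z_0,\ldots,z_{N-1})$ of a number $y\in\R$ and
Borel functions $z_n\colon\R^d\to\R^d$ of at most linear growth. We call $v$
\emph{$\Lambda$-Lipschitz} if every $z_n$ is $\Lambda$-Lipschitz. Let $\cX_0=0$,
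$\cY^v_0=y$, and
\begin{equation}\label{e:euler}
\begin{split}
\cX_{n+1}&=\cX_n+h\,\mu(t_n,\cX_n)+\sigma(t_n,\cX_n)\Delta W_n,\\
\cY^v_{n+1}&=\cY^v_n-h\,f(t_n,\cX_n,\cY^v_n)+z_n(\cX_n)\cdot\Delta W_n.
\end{split}
\end{equation}
The loss and the size of a control are
\begin{equation}\label{e:loss}
\cL_N(v)=\E\bigl[|\cY^v_N-g(\cX_N)|^2\bigr],\qquad
\|v\|^2=y^2+h\sum_{n=0}^{N-1}\E\bigl[|z_n(\cX_n)|^2\bigr].
\end{equation}

The deep BSDE method uses one network for each $z_n$. Fix a depth $\ell\geq2$,
widths $w_1,\ldots,w_{\ell-1}\in\N$, $w_0=w_\ell=d$, and an activation $\act$
which is either the ReLU function $\max\{\cdot,0\}$ or a bounded $C^1$-function.
A parameter $\theta$ consists of $y\in\R$, matrices
$A_{n,l}\in\R^{w_l\times w_{l-1}}$, and vectors $b_{n,l}\in\R^{w_l}$, where
$0\leq n<N$ and $1\leq l\leq\ell$. It defines the control
$v^\theta=(y,z^\theta_0,\ldots,z^\theta_{N-1})$, where $z^\theta_n$ is the
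composition of the maps $x\mapsto A_{n,l}x+b_{n,l}$, $l=1,\ldots,\ell$, with
$\act$ applied componentwise in between. Given $\theta_0$, a momentum
$\beta\in[0,1)$, and deterministic step sizes $\gamma_j\geq0$, SGD is the
recursion
\begin{equation}\label{e:sgd}
\Theta_0=\theta_0,\quad V_{-1}=0,\qquad
V_j=\beta V_{j-1}+\gamma_jG_j,\qquad \Theta_{j+1}=\Theta_j-V_j.
\end{equation}
Here $G_j$ is the gradient of $\theta\mapsto|\cY_N^{v^\theta}-g(\cX_N)|^2$ at
$\Theta_j$, averaged over a batch of new independent copies of $W$. It is
computed by the chain rule, with $\act'=\mathbf 1_{(0,\infty)}$ for the ReLU
function. The first component $y_j$ of $\Theta_j$ is the approximation of $Y_0$.

To describe the set from which SGD is trapped, let $\pi_l\theta$ be obtained from
$\theta$ by keeping $y$, all $A_{n,l}$, and all $b_{n,i}$ with $i\geq l$, and by
setting the other entries to zero. Let
\begin{equation}\label{e:kappa}
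\kappa(\theta)=
\begin{cases}
|\pi_\ell\theta|\prod_{l=1}^{\ell-1}(1+|\pi_l\theta|)&\text{if $\act$ is the ReLU function},\\[2pt]
|\pi_\ell\theta|\,\bigl(1+\sqrt{w_{\ell-1}}\,\sup|\act|\bigr)&\text{if $\act$ is bounded}.
\end{cases}
\end{equation}
We can now state our main result.

\begin{theorem}\label{t:main}
Let $T\in(0,\infty)$, $k\in\{2,3,\ldots\}$, and $d=2k+9$. Then there exist
$c\in(0,1]$ and $C^k$-functions $\mu,\sigma,f_1,g_1$, bounded together with their
partial derivatives up to order $k$, such that for every $\lambda\in(0,\infty)$
the FBSDE \eqref{e:fbsde} with $f(t,x,y)=\lambda f_1(t,x,y/\lambda)$ and
$g=\lambda g_1$ has the following properties.
\begin{enumerate}[(i)]
\item\label{i:wrong} It holds that $Y_0\leq-3\lambda$, and for all $N\in14\N$ it
holds that $\cL_N(0)\geq\lambda^2$.
\item\label{i:good} For every $\eps>0$ there exists $\Lambda>0$ such that for all
sufficiently large $N$ some $\Lambda$-Lipschitz control $v$ satisfies
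$\cL_N(v)\leq\eps$.
\item\label{i:min} For every $\Lambda>0$ there exists $r>0$ such that for all
$N\in14\N$ and all $\Lambda$-Lipschitz controls $v$ with $\|v\|\leq r$ it holds
that
\[
\cL_N(v)\geq\cL_N(0)+c\|v\|^2.
\]
\item\label{i:sgd} For all $N\in14\N$, all depths, widths, activations, and
momenta as above, and all $\theta_0$ with $\kappa(\theta_0)<c\lambda$ there exists
$C\in(0,\infty)$ such that for all step sizes and all batch sizes it holds that
\begin{equation}\label{e:trapped}
\P\biggl(\inf_{j\geq0}|y_j-Y_0|\geq2\lambda\ \text{ and }\
\sum_{j\geq0}\gamma_j\|v^{\Theta_j}\|^2<\infty\biggr)\geq1-C\sum_{j\geq0}\gamma_j^2.
\end{equation}
\end{enumerate}
\end{theorem}

The set $\{\kappa<c\lambda\}$ is open. It contains every parameter for which $y$
and the output layers vanish, whatever the hidden weights are. Thus the single
equation with $\lambda=1$ defeats all depths and widths if $y$ and the output
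layers are initialized near zero. As $\lambda\to\infty$ the set exhausts the
parameter space, while the Lipschitz constant of $f$ in $y$ stays fixed. Hence
every given random initialization lies in it with high probability for a suitable
$\lambda$. For the Robbins--Monro step sizes $\gamma_j=\gamma(j+1)^{-2/3}$ the
right-hand side of \eqref{e:trapped} tends to one as $\gamma\to0$, although
$\sum_j\gamma_j=\infty$. By \eqref{i:good} the failure is one of optimization and
not of approximation.

The theorem has limits. The diffusion in the example is degenerate, as is
permitted in \cite{HL20,HN22}, and $f$ depends on $x$. For uniformly elliptic
equations, and for optimizers such as Adam, we obtain only the conditional
statement of Corollary~\ref{c:robust}. We do not decide the case $X=W$, and we do
not treat variants of the method which feed $\cY_n$ into the networks.

We briefly explain the idea. The recursion for $\cY$ runs forward in time, so
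$\cY_n$ can retain information which is no longer contained in $\cX_n$. The
control sees only $\cX_n$. We let the drift write a random number $S$ into $\cY$
and its fractional part into $\cX$, and then we add noise which hides the integer
part. Conditionally on the state, $\cY$ now sits at one of finitely many points
of a shifted copy of $\Z$. These points are separated, so $f$ can be affine near
each of them with a slope of its own. Near the zero control the loss is then, up
to a small error, that of a linear least squares problem. It remains to choose the
slopes so that the residual is orthogonal to every direction available to the
control. Two further rounds of noise, each followed by a reweighting of the
lattice points, achieve this exactly.

Section~\ref{s:weights} constructs the weights. Section~\ref{s:example} defines
the FBSDE and shows that the zero control is stationary. Section~\ref{s:lower}
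bounds the loss from below near this control. Section~\ref{s:sgd} analyzes SGD
and proves Theorem~\ref{t:main}.

\section{Construction of balancing weights}\label{s:weights}
In this section we solve the orthogonality conditions in a form which involves no
time discretization. Lemma~\ref{l:density} identifies the conditional law of the
hidden number, and Lemma~\ref{l:weights} provides the weights.

\begin{setting}\label{set:lattice}
Let $k\in\{2,3,\ldots\}$, $D=2k+3$, and $\mathsf s(u)=\sum_{i=1}^D\cos u_i$ for
$u\in\R^D$. Let $\gauss$ be the standard normal law on $\R$. For $u\in\R^D$ let
$p(u,\cdot)$ be the density of $\mathsf s(u/2+\mathcal N/\sqrt2)$, where
$\mathcal N$ is standard normal in $\R^D$. For $u\in\R^D$, $\nu\in\R/\Z$, and a
function $\varphi$ of $y$, which may also depend on $(u,\nu)$ and on further
variables, let
\begin{equation}\label{e:bracket}
\langle\varphi\rangle=\langle\varphi\rangle(u,\nu)
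=\sum_{y\in\nu+\Z,\ |y|<D}p(u,y)\,\varphi(y).
\end{equation}
\end{setting}

\begin{lemma}[The conditional law]\label{l:density}
Assume Setting~\ref{set:lattice}. Then
\begin{enumerate}[(i)]
\item $p$ has a version in $C^k(\R^D\times\R)$ which is $4\pi$-periodic in each
$u_i$, positive for $|y|<D$, and zero for $|y|\geq D$, and
\item if $U_1,U_2$ are independent and standard normal in $\R^D$, $U=U_1+U_2$,
$S=\mathsf s(U_1)$, and $\bar S=S\bmod1$, then for all bounded Borel $\varphi$ it
holds a.s.\ that
\[
\E\bigl[\varphi(U,\bar S,S)\,\big|\,U,\bar S\bigr]
=\frac{\langle\varphi\rangle(U,\bar S)}{\langle1\rangle(U,\bar S)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:density}]
Let $\varrho$ be the $2\pi$-periodization of the centered normal density with
variance $1/2$. It is smooth and strictly positive. The characteristic function
of $p(u,\cdot)$ is
\[
a\mapsto\prod_{i=1}^D\int_0^{2\pi}e^{\mathrm ia\cos t}\varrho(t-u_i/2)\,dt.
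\]
The critical points of the cosine are nondegenerate. By van der Corput's lemma
(see \cite[Chapter~VIII, Section~1.2]{Stein93}), each factor and each of its
derivatives in $u_i$ is $O((1+|a|)^{-1/2})$, uniformly in $u_i$. Since
$D/2>k+1$, Fourier inversion gives $p\in C^k$. Periodicity is clear. Each of the
$D$ independent summands takes values in $[-1,1]$ and has a density which is
bounded below by a positive constant on $(-1,1)$. This proves (i).

Given $U=u$, the vector $U_1$ is normal with mean $u/2$ and covariance $I/2$, so
$S$ has density $p(u,\cdot)$. For bounded Borel $\psi$ on $\R/\Z$ we have
\[
\int_\R\varphi(u,y\bmod1,y)\,\psi(y\bmod1)\,p(u,y)\,dy
=\int_0^1\langle\varphi\rangle(u,\nu)\,\psi(\nu)\,d\nu.
\]
In particular $\bar S$ has conditional density $\langle1\rangle(u,\cdot)>0$, and
(ii) follows.
\end{proof}

\begin{lemma}[Balancing weights]\label{l:weights}
Assume Setting~\ref{set:lattice}. Then there exist a smooth function
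$g=g(\xi,\zeta)$ on $\R^2$ and strictly positive $C^k$-functions
$\omega_1(u,\nu,\xi,y)$ and $\omega_2(u,\nu,\xi,\zeta,y)$, defined for
$u\in\R^D$, $\nu\in\R/\Z$, $\xi,\zeta\in\R$, $|y|<D+2$, such that
\begin{enumerate}[(i)]
\item\label{w:compact} all three functions are $4\pi$-periodic in each $u_i$,
$2\pi$-periodic in $\zeta$, and constant in $\xi$ on each of the half-lines
$(-\infty,-3]$ and $[3,\infty)$,
\item\label{w:g} $|g|\leq D+2$ and $\iint g\,d\gauss\,d\gauss=0$,
\item\label{w:last} $\langle(y-g)\omega_2\rangle$ does not depend on $\zeta$, and
\item\label{w:first} the function $B=\omega_1\int(y-g)\omega_2\,\gauss(d\zeta)$
satisfies $\langle B\rangle=0$ and $\int B\,\gauss(d\xi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:weights}]
Throughout this proof let $\alpha,\phi,H,\psi\colon\R\to\R$ be smooth functions
with the following properties.
\begin{itemize}
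\item $0\leq\alpha\leq1$, $\alpha=0$ on $[1,\infty)$, and $\alpha(t)+\alpha(-t)=1$.
\item $\phi=1$ on $(-\infty,2]$, $\phi$ is constant on $[3,\infty)$, and
$\int\phi\,d\gauss=0$.
\item $2\leq H\leq D+2$, $H=2$ on $(-\infty,1]$, and $H=D+2$ on $[2,\infty)$.
\item $\psi\geq0$, $\psi$ is supported in $(-1,1)$, and $\psi>0$ on $[-1/2,1/2]$.
\end{itemize}
Let $\psi_0=\psi$ and $\psi_\pm(y)=\psi(y\mp4)$. Since $D\geq7$,
Lemma~\ref{l:density} shows that $\langle\psi_i\rangle$ is a positive
$C^k$-function of $(u,\nu)$ for $i\in\{0,+,-\}$. Let
$\Psi_i=\psi_i/\langle\psi_i\rangle$, so that $\langle\Psi_i\rangle=1$.

\emph{Step 1: the functions $g$ and $B$.} Let
\[
g(\xi,\zeta)=\frac{H(\xi)-H(-\xi)}2+\frac{H(\xi)+H(-\xi)}2\,\sin\zeta.
\]
Then \eqref{w:g} holds. For fixed $\xi$ the law of $g(\xi,\cdot)$ under $\gauss$
has no atoms and has support $[-H(-\xi),H(\xi)]$. Let
$\alpha_\pm(y)=\alpha(\mp y)$ and
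\[
B=\phi(\xi)\bigl(\alpha_+(y)-\langle\alpha_+\rangle\Psi_0(y)\bigr)
-\phi(-\xi)\bigl(\alpha_-(y)-\langle\alpha_-\rangle\Psi_0(y)\bigr).
\]
Then $\langle B\rangle=0$ and $\int B\,\gauss(d\xi)=0$. Moreover,
\begin{equation}\label{e:Bsign}
B=1\ \text{ if }y\geq1\text{ and }\xi\leq2,\qquad
B=-1\ \text{ if }y\leq-1\text{ and }\xi\geq-2.
\end{equation}
It remains to represent this $B$ as in \eqref{w:first}, with weights which
satisfy \eqref{w:last}.

\emph{Step 2: a weight with the right average.} For $|y|<D+2$ consider the
equation
\begin{equation}\label{e:tilt}
\int(y-g)\,e^{\vartheta(y-g)}\,\gauss(d\zeta)=B
\end{equation}
for $\vartheta\in\R$. The left-hand side has a positive derivative in
$\vartheta$. If $-H(-\xi)<y<H(\xi)$, its range is $\R$. If $y\geq H(\xi)$, its
range is $(0,\infty)$. In that case $y\geq2$ and $H(\xi)<D+2$, hence $\xi<2$ and
$B=1$ by \eqref{e:Bsign}. Likewise, if $y\leq-H(-\xi)$, the range is
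$(-\infty,0)$ and $B=-1$. Thus \eqref{e:tilt} always has a unique solution
$\vartheta(u,\nu,\xi,y)$, which is $C^k$ by the implicit function theorem. Let
$\omega_0=e^{\vartheta(y-g)}$.

\emph{Step 3: correction of the lattice sums.} Let
$m=\langle(y-g)\omega_0\rangle$. This is a $C^k$-function of $(u,\nu,\xi,\zeta)$.
All functions constructed so far have the properties in \eqref{w:compact}, so $m$
is bounded. Choose a constant $K>\sup|m|$ and define $\omega_2$ by
\begin{equation}\label{e:omega2}
(y-g)\omega_2=(y-g)\omega_0+\alpha(\xi)(K-m)\Psi_+(y)-\alpha(-\xi)(K+m)\Psi_-(y).
\end{equation}
On the support of $\alpha(\xi)\Psi_+(y)$ we have $g\leq2$ and $y\geq3$, so
$y-g\geq1$. On the support of $\alpha(-\xi)\Psi_-(y)$ we have $y-g\leq-1$. Hence
division by $y-g$ yields a $C^k$-function $\omega_2\geq\omega_0>0$. Furthermore,
\[
\langle(y-g)\omega_2\rangle=m+\alpha(\xi)(K-m)-\alpha(-\xi)(K+m)
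=K\bigl(\alpha(\xi)-\alpha(-\xi)\bigr),
\]
which proves \eqref{w:last}. By \eqref{e:tilt} we have
$\int m\,\gauss(d\zeta)=\langle B\rangle=0$. This, \eqref{e:omega2}, and
\eqref{e:Bsign} show that
\begin{align*}
\int(y-g)\omega_2\,\gauss(d\zeta)&=B+K\alpha(\xi)\Psi_+-K\alpha(-\xi)\Psi_-\\
&=B\bigl(1+K\alpha(\xi)\Psi_++K\alpha(-\xi)\Psi_-\bigr).
\end{align*}
Therefore $\omega_1=(1+K\alpha(\xi)\Psi_++K\alpha(-\xi)\Psi_-)^{-1}$ satisfies
\eqref{w:first}. Property \eqref{w:compact} holds by construction.
\end{proof}

\section{An FBSDE with a spurious stationary control}\label{s:example}
In this section we turn the weights into an FBSDE. The time interval is divided
into seven stages. Stage~1 draws $U_1$. Stage~2 writes $S=\mathsf s(U_1)$ into
$\cY$ and $S\bmod1$ into the state. Stage~3 adds $U_2$ to $U_1$. Stages~4 and~6
draw $\xi$ and $\zeta$, and stages~5 and~7 multiply small perturbations of $\cY$
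by $\omega_1$ and $\omega_2$. Two clock coordinates and a special time profile
ensure that the Euler scheme carries out these operations exactly.

\begin{setting}\label{set:example}
Assume Setting~\ref{set:lattice}, let $g,\omega_1,\omega_2$ be as in
Lemma~\ref{l:weights}, let $T\in(0,\infty)$ and $d=D+6$, and write
\[
x=(u,q,\xi,\zeta,\tau_1,\tau_2)\in\R^D\times\R^2\times\R\times\R\times\R\times\R=\R^d,
\qquad g(x)=g(\xi,\zeta).
\]
Let $e(y)=(\cos2\pi y,\sin2\pi y)$, and for $q\neq0$ let $\nu(q)\in\R/\Z$ satisfy
$e(\nu(q))=q/|q|$.

Let $\rho\geq0$ be smooth, compactly supported in $(0,2)$, and such that
$\sum_{j\in\Z}\rho(t+j)^2=1$ for all $t\in\R$. For $i\in\{1,\ldots,7\}$ let
$\rho_i(t)=(14/T)^{1/2}\rho(14t/T-2i+2)$ and $\chi_i=\rho_i^2$. Let
\begin{equation}\label{e:musigma}
\begin{split}
\mu(t,x)&=\bigl(0,\ \chi_2(t)e(\mathsf s(u)),\ 0,\ 0,\ \chi_5(t),\ \chi_7(t)\bigr),\\
\sigma(t,x)&=\operatorname{diag}\bigl((\rho_1(t)+\rho_3(t))I_D,\ 0_{2\times2},\
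\rho_4(t),\ \rho_6(t),\ 0,\ 0\bigr).
\end{split}
\end{equation}

Let $J$ be a compact interval which contains $[0,1]$ in its interior and is such
that $1+\tau(\omega_i-1)$ is bounded below by a positive constant for
$\tau\in J$, $|y|\leq D+1$, $i\in\{1,2\}$. Let $\iota(q,\tau,y)\in[0,1]$ be
smooth, equal to one if $|q|=1$, $\tau\in[0,1]$, $|y|\leq D+\frac14$, and zero
unless $\frac12\leq|q|\leq2$, $\tau\in J$, $|y|\leq D+\frac12$. Let $\delta>0$,
and let $\eta$ be smooth and $1$-periodic with $|\eta|\leq\frac14$ and
$\eta(t)=t$ for $|t|\leq\delta$. For $i\in\{1,2\}$ let
\begin{equation}\label{e:F}
F_i(x,y)=\iota(q,\tau_i,y)\,\frac{\hat\omega_i-1}{1+\tau_i(\hat\omega_i-1)}\,
\eta(y-\nu(q)),
\end{equation}
where $\hat\omega_i$ denotes $\omega_i$ evaluated at $\nu=\nu(q)$ and at the last
argument $y-\eta(y-\nu(q))$, and where $F_i=0$ if $\iota=0$. Assume that
$\sup|\eta|$ is so small that $|F_1|,|F_2|\leq\frac12$. Finally, let
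\begin{equation}\label{e:f}
f(t,x,y)=-\chi_2(t)\,\mathsf s(u)-\chi_5(t)F_1(x,y)-\chi_7(t)F_2(x,y).
\end{equation}
\end{setting}

All these choices are possible. We obtain $\rho$ by dividing a bump function
$\tilde\rho$ which is positive on $[\frac12,\frac32]$ by
$(\sum_j\tilde\rho(\cdot+j)^2)^{1/2}$. By Lemma~\ref{l:weights}\eqref{w:compact}
and compactness, on $\{|y|\leq D+1\}$ the weights are bounded away from zero and
their derivatives of orders $0,\ldots,k$ are bounded. Hence $J$ exists, the
fraction in \eqref{e:F} is bounded independently of $\eta$, and $\mu,\sigma,f,g$
are bounded together with their derivatives up to order $k$. In this section and
the next, $C$ denotes positive constants which depend only on the objects fixed
in Setting~\ref{set:example}. In particular they do not depend on $N$.

\begin{lemma}[The solution]\label{l:solution}
Assume Setting~\ref{set:example}. Then $|Y_0+De^{-1/2}|\leq1$, and hence
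$Y_0<-3$. Moreover, for every $\eps>0$ there exists $\Lambda>0$ such that for all
sufficiently large $N$ some $\Lambda$-Lipschitz control satisfies
$\cL_N(v)\leq\eps$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:solution}]
The functions $\chi_i$ have disjoint supports and integral one. Thus the
$u$-component of $X_t$ is standard normal on the support of $\chi_2$, and the
$(\xi,\zeta)$-component of $X_T$ is standard normal. We have $\E[g(X_T)]=0$,
$\int\cos d\gauss=e^{-1/2}$, and $|F_i|\leq\frac12$. The first claim therefore
follows from
\begin{equation}\label{e:Y0}
Y_0=\E\Bigl[g(X_T)+\int_0^Tf(t,X_t,Y_t)\,dt\Bigr]
\end{equation}
and $7e^{-1/2}>4$.

Next, there is a Borel function $z$ with $Z_t=z(t,X_t)$ for $dt\otimes\P$-almost
all arguments; see \cite[Theorem~4.1]{EPQ97}. Given $\eps'>0$, choose a smooth
compactly supported $z'$ with $\E\int_0^T|(z-z')(t,X_t)|^2dt\leq\eps'$. Let $Y'$
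solve $dY'_t=-f(t,X_t,Y'_t)\,dt+z'(t,X_t)\cdot dW_t$ with $Y'_0=Y_0$. Gronwall's
lemma gives $\E[|Y'_T-g(X_T)|^2]\leq C\eps'$. For $v=(Y_0,(z'(t_n,\cdot))_n)$,
the recursion \eqref{e:euler} is the Euler scheme for the Lipschitz system
$(X,Y')$. Hence $\limsup_{N\to\infty}\cL_N(v)\leq C\eps'$, which proves the
second claim.
\end{proof}

\begin{proposition}[Stationarity]\label{p:stationary}
Assume Setting~\ref{set:example}, let $N\in14\N$, let $\cY^0$ belong to the zero
control, and let $R=\cY^0_N-g(\cX_N)$ and
$m_n=1-h\,\partial_yf(t_n,\cX_n,\cY_n^0)$. Then
\begin{enumerate}[(i)]
\item\label{st:res} $|R|\leq2D+2$ and $\cL_N(0)\geq D^2/e$,
\item\label{st:affine} for all $n$ the function $f(t_n,\cX_n,\cdot)$ is affine on
$[\cY^0_n-\delta,\cY^0_n+\delta]$, and $m_n\geq e^{-Ch}$,
\item\label{st:lip} each $\cX_n$ is a $C$-Lipschitz function of the standard
normal vector $h^{-1/2}(\Delta W_0,\ldots,\Delta W_{N-1})$, and
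$\E[|\cX_n|^2]\leq C$, and
\item\label{st:zero} for every control $v$ the solution of
\begin{equation}\label{e:linear}
P_0=y,\qquad P_{n+1}=m_nP_n+z_n(\cX_n)\cdot\Delta W_n
\end{equation}
satisfies $\E[RP_N]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{p:stationary}]
We say that $n$ belongs to stage $i$ if $(i-1)N/7\leq n<iN/7$. Then
$\rho_i(t_n)=0$ unless $n$ belongs to stage $i$. With $N'=N/14$ we have
\begin{equation}\label{e:exact}
h\sum_{n=0}^{N-1}\chi_i(t_n)=\frac1{N'}\sum_{a=0}^{N'-1}\sum_{j\in\Z}
\rho\Bigl(\frac a{N'}+j\Bigr)^2=1.
\end{equation}
Let $U_1$ and $U_2$ be the increments of the $u$-component of $\cX$ in stages~1
and~3, and let $\xi$ and $\zeta$ now denote the respective components of $\cX_N$.
By \eqref{e:exact} these four variables are independent and standard normal.
Define $U,S,\bar S$ as in Lemma~\ref{l:density}. The $u$-, $\xi$-, and
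$\zeta$-components of $\cX_n$ are linear images, of operator norm at most
$\sqrt2$, of the vector in \eqref{st:lip}. The $q$-component is $e(S)$ times a
deterministic number in $[0,1]$, and the clocks are deterministic and lie in
$[0,1]$. This proves \eqref{st:lip}.

After stage~2 we have $q=e(S)$, $\nu(q)=\bar S$, and $\cY^0=S$. In the rest of
this proof let
\[
\omega_1=\omega_1(U,\bar S,\xi,S),\qquad\omega_2=\omega_2(U,\bar S,\xi,\zeta,S).
\]
Let $n$ belong to stage~5, and let $\tau^n$ be the $\tau_1$-component of $\cX_n$.
For $|y-S|\leq\delta$ we have $\eta(y-\bar S)=y-S$, and therefore
\[
f(t_n,\cX_n,y)=-\chi_5(t_n)\,\frac{\omega_1-1}{1+\tau^n(\omega_1-1)}\,(y-S).
\]
Hence $\cY^0$ stays at $S$ during stage~5. Since
$\tau^{n+1}=\tau^n+h\chi_5(t_n)$, we obtain
\begin{equation}\label{e:mult}
m_n=\frac{1+\tau^{n+1}(\omega_1-1)}{1+\tau^n(\omega_1-1)}
=\exp\Bigl(\int_{\tau^n}^{\tau^{n+1}}\frac{\omega_1-1}{1+\tau(\omega_1-1)}\,d\tau\Bigr)
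\geq e^{-Ch}.
\end{equation}
By \eqref{e:exact} the clock runs from $0$ to $1$, so the product of the $m_n$
over stage~5 equals $\omega_1$. The same argument applies to stage~7 with
$\omega_2$. In all other stages $f$ does not depend on $y$, and in stages~3, 4,
and~6 it vanishes. This proves \eqref{st:affine} and shows that
$R=S-g(\xi,\zeta)$. Since $\E[R]=De^{-1/2}$, we obtain \eqref{st:res}.

For \eqref{st:zero} let $I_n=z_n(\cX_n)\cdot\Delta W_n$ and
$\Gamma_n=\prod_{j=n}^{N-1}m_j$. Then
\[
P_N=\Gamma_0y+\sum_{n=0}^{N-1}\Gamma_{n+1}I_n.
\]
We have $\Gamma_0=\omega_1\omega_2$, $\Gamma_{n+1}=\omega_1\omega_2$ in stages~1
to~4, and $\Gamma_{n+1}=\omega_2$ in stage~6. We show that every summand is
orthogonal to $R$. Let $\mathcal G$ be the $\sigma$-algebra generated by $U$,
$\bar S$, and the increments of $W$ after time $3T/7$. These increments are
independent of $(U_1,U_2)$, so Lemma~\ref{l:density} computes conditional
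expectations given $\mathcal G$. From stage~4 on, $I_n$ is
$\mathcal G$-measurable. This is the point at which we use that the control
depends only on the current state. Furthermore, the definition of $B$ gives
\begin{equation}\label{e:adjoint}
\E[R\,\omega_1\omega_2\mid\cF_{4T/7}]=B(U,\bar S,\xi,S).
\end{equation}

\emph{The initial value and stages 1 to 3.} Here $y$ and $I_n$ are
$\cF_{3T/7}$-measurable. By \eqref{e:adjoint} and $\int B\,\gauss(d\xi)=0$ we
have $\E[R\,\omega_1\omega_2\mid\cF_{3T/7}]=0$.

\emph{Stage 4.} By \eqref{e:adjoint},
\[
\E[R\,\omega_1\omega_2I_n]=\E\bigl[\E[B(U,\bar S,\xi,S)\mid\mathcal G]\,I_n\bigr]
=\E\Bigl[\frac{\langle B\rangle}{\langle1\rangle}\,I_n\Bigr]=0.
\]

\emph{Stage 6.} We have
$\E[R\,\omega_2\mid\mathcal G]=\langle(y-g)\omega_2\rangle/\langle1\rangle$. By
Lemma~\ref{l:weights}\eqref{w:last} this is a function of $(U,\bar S,\xi)$ and
hence $\cF_{t_n}$-measurable. Since $\E[I_n\mid\cF_{t_n}]=0$, we get
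$\E[R\,\omega_2I_n]=0$.

\emph{Stages 5 and 7.} Here $\sigma(t_n,\cdot)=0$. Thus $\Delta W_n$ is
independent of the whole path $(\cX,\cY^0)$, which determines $R$,
$\Gamma_{n+1}$, and $z_n(\cX_n)$. Hence $\E[R\,\Gamma_{n+1}I_n]=0$. This proves
\eqref{st:zero}.
\end{proof}

\section{Lower estimates for the loss near the stationary control}\label{s:lower}
In this section we show that the loss increases along every ray which starts at
the zero control, as long as the control remains small. For a control $v$ let
$P^v_0=y$ and
\[
P^v_{n+1}=\bigl(1-h\,\partial_yf(t_n,\cX_n,\cY^v_n)\bigr)P^v_n+z_n(\cX_n)\cdot\Delta W_n.
\]
Then $P^v_n$ is the derivative of $s\mapsto\cY_n^{sv}$ at $s=1$. By dominated
convergence the radial derivative of the loss is
\begin{equation}\label{e:radial}
\cD_N(v)=\frac d{ds}\cL_N(sv)\Big|_{s=1}=2\,\E\bigl[(\cY^v_N-g(\cX_N))P^v_N\bigr].
\end{equation}
We also use the random variable $Q_v=(y^2+h\sum_n|z_n(\cX_n)|^2)^{1/2}$, which
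satisfies $\E[Q_v^2]=\|v\|^2$.

\begin{lemma}\label{l:quartic}
Assume Setting~\ref{set:example}. Then there exist $c_1,C_1\in(0,\infty)$ such
that for all $N\in14\N$ and all controls $v$ it holds that
\[
\cD_N(v)\geq c_1\E[Q_v^2]-C_1\E[Q_v^4].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:quartic}]
Let $L=\sup|\partial_yf|$, $M_n=y+\sum_{j<n}z_j(\cX_j)\cdot\Delta W_j$, and
$M^*=\max_n|M_n|$. Let $P$ solve \eqref{e:linear}. Each of the three sequences
$P$, $P^v$, and $\cY^v-\cY^0$ solves an equation
$E_n=M_n-h\sum_{j<n}a_jE_j$ with $|a_j|\leq L$. By the discrete Gronwall lemma
all three are bounded in absolute value by $e^{LT}M^*$. On the event
$\mathcal A=\{e^{LT}M^*\leq\delta\}$,
Proposition~\ref{p:stationary}\eqref{st:affine} shows that the coefficients $a_j$
of the three equations can be taken equal, so the sequences coincide. On the
complement $M^*$ is bounded below by a positive constant. Since $R$ is bounded,
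it follows that
\[
\Bigl|\tfrac12\cD_N(v)-\E[(R+P_N)P_N]\Bigr|
\leq C\,\E\bigl[\mathbf 1_{\mathcal A^c}(M^*+(M^*)^2)\bigr]
\leq C\,\E[(M^*)^4]\leq C\,\E[Q_v^4].
\]
The last step is the Burkholder--Davis--Gundy inequality for the It\^o integral
of the step process with values $z_n(\cX_n)$.

Next, $\E[RP_N]=0$ by Proposition~\ref{p:stationary}\eqref{st:zero}. Moreover,
$m_nP_n$ is $\cF_{t_n}$-measurable, so
\[
\E[P_{n+1}^2]=\E[m_n^2P_n^2]+h\,\E[|z_n(\cX_n)|^2]
\geq e^{-2Ch}\,\E[P_n^2]+h\,\E[|z_n(\cX_n)|^2].
\]
Induction gives $\E[P_N^2]\geq e^{-2CT}\|v\|^2$, and the claim follows.
\end{proof}

The fourth moment in Lemma~\ref{l:quartic} is harmless for uniformly small
controls. The next lemma shows that it is also harmless for Lipschitz controls
which are small in mean square.

\begin{lemma}\label{l:lsi}
Let $\Lambda,\eps\in(0,\infty)$, and let $Q\geq0$ be a $\Lambda$-Lipschitz
function of a standard normal vector of any dimension. If
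$\E[Q^2]<\eps\exp(-8\Lambda^2/\eps)$, then $\E[Q^4]\leq\eps\,\E[Q^2]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:lsi}]
We may assume that $\E[Q^2]>0$. The Gaussian logarithmic Sobolev inequality
\cite{Gross75} states that
$\E[F^2\log(F^2/\E[F^2])]\leq2\,\E[|\nabla F|^2]$. For $F=Q^2$ it gives
\[
\E\bigl[Q^4\log(Q^4/\E[Q^4])\bigr]\leq8\Lambda^2\,\E[Q^2].
\]
Let $\E_*$ be the expectation under the measure with density $Q^4/\E[Q^4]$, and
let $a=\E[Q^4]/\E[Q^2]$. By Jensen's inequality,
$\E_*[\log Q^4]\geq-2\log\E_*[Q^{-2}]=2\log a$. Therefore
$a\log(a/\E[Q^2])\leq8\Lambda^2$. If $a>\eps$, this yields
$\E[Q^2]\geq a\exp(-8\Lambda^2/a)\geq\eps\exp(-8\Lambda^2/\eps)$, contrary to the
assumption.
\end{proof}

\begin{theorem}[The spurious local minimum]\label{t:local}
Assume Setting~\ref{set:example}. Then there exist $c\in(0,1]$ and numbers
$r_\Lambda\in(0,1]$, $\Lambda>0$, with the following property. Let $N\in14\N$,
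and let $v$ be a control which satisfies one of the conditions
\begin{enumerate}[(a)]
\item\label{a} $v$ is $\Lambda$-Lipschitz and $\|v\|\leq r_\Lambda$ for some
$\Lambda>0$,
\item\label{b} $v$ is $c$-Lipschitz, $|y|\leq c$, and $\max_n|z_n(0)|\leq c$,
\item\label{c} $|y|\leq c$ and $\max_n\sup_x|z_n(x)|\leq c$.
\end{enumerate}
Then $\cD_N(v)\geq2c\|v\|^2$ and $\cL_N(v)\geq\cL_N(0)+c\|v\|^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Let $\eps=c_1/(2C_1)$ and $c\leq c_1/4$. By Lemma~\ref{l:quartic}, the first
inequality holds as soon as $\E[Q_v^4]\leq\eps\,\E[Q_v^2]$.

If $v$ is $\Lambda$-Lipschitz, then Proposition~\ref{p:stationary}\eqref{st:lip}
and the triangle inequality show that $Q_v$ is a $C\Lambda$-Lipschitz function of
a standard normal vector. Thus Lemma~\ref{l:lsi} settles case \eqref{a} if
$r_\Lambda^2<\eps\exp(-8C^2\Lambda^2/\eps)$. In case \eqref{b} we have
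$\|v\|\leq Cc$, so \eqref{a} holds with $\Lambda=1$ if $c$ is small. In case
\eqref{c} we have $Q_v^2\leq(1+T)c^2\leq\eps$ if $c$ is small.

Each of the three conditions passes from $v$ to $sv$ for $s\in(0,1]$. Hence
$\cL_N(v)-\cL_N(0)=\int_0^1s^{-1}\cD_N(sv)\,ds\geq c\|v\|^2$.
\end{proof}

Because the growth is uniform in $N$, it yields a barrier which does not rely on
the exact form of the coefficients or on a particular optimizer. In the next
statement $\|\cdot\|$ refers to the unperturbed process $\cX$.

\begin{corollary}[Stability of the barrier]\label{c:robust}
Assume Setting~\ref{set:example}, let $\Lambda>0$, and let $c$ and $r=r_\Lambda$
be as in Theorem~\ref{t:local}. Then there exists $\eps>0$ with the following
property. Let $\tilde\mu,\tilde\sigma,\tilde f,\tilde g$ be Lipschitz continuous
and within uniform distance $\eps$ of $\mu,\sigma,f,g$, let $\tilde Y$ and
$\tilde\cL_N$ be the associated solution and loss, and let $N\in14\N$. Then
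\begin{enumerate}[(i)]
\item $\tilde Y_0\leq-3$, and $\tilde\cL_N(v)\geq\tilde\cL_N(0)+cr^2/8$ for all
$\Lambda$-Lipschitz $v$ with $r/2\leq\|v\|\leq r$, and
\item if $(v_j)_{j\geq0}$ are $\Lambda$-Lipschitz controls with $\|v_0\|\leq r$,
$\|v_{j+1}-v_j\|\leq r/2$, and $\tilde\cL_N(v_j)<\tilde\cL_N(0)+cr^2/8$ for all
$j$, then their initial values satisfy $\inf_j|y_j-\tilde Y_0|\geq2$.
\end{enumerate}
The admissible perturbations include infinitely differentiable coefficients with
uniformly elliptic $\tilde\sigma$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{c:robust}]
We apply Gronwall's lemma with the Lipschitz constants of the unperturbed
coefficients. It bounds the $L^2$-distances between $\tilde X_t$ and $X_t$ and
between $\tilde\cX_n$ and $\cX_n$ by $C\eps$. For $\Lambda$-Lipschitz $v$ it then
bounds the $L^2$-distance between $\tilde\cY^v_N$ and $\cY^v_N$ by
$C(1+\Lambda)\eps$. As in \eqref{e:Y0} we get
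$\tilde Y_0\leq-De^{-1/2}+1+C\eps$, and moreover
\[
\bigl|\tilde\cL_N(v)^{1/2}-\cL_N(v)^{1/2}\bigr|\leq C(1+\Lambda)\eps.
\]
The bound $|\cY^v_N-\cY^0_N|\leq e^{LT}M^*$ from the proof of
Lemma~\ref{l:quartic} gives $\cL_N(v)\leq C$ for $\|v\|\leq1$. For small $\eps$
we therefore have $|\tilde\cL_N(v)-\cL_N(v)|\leq cr^2/16$ for all
$\Lambda$-Lipschitz $v$ with $\|v\|\leq r$. This and Theorem~\ref{t:local} prove
(i). In (ii), induction and (i) give $\|v_j\|<r/2$ and hence $|y_j|\leq1$ for all
$j$. For the last claim we mollify $f$ and add a small positive multiple of the
identity to the nonnegative diagonal matrix $\sigma$.
\end{proof}

\section{Non-convergence of stochastic gradient descent}\label{s:sgd}
Corollary~\ref{c:robust} assumes a bound on the Lipschitz constants of the
iterates. In this section we show that SGD enforces such a bound, or a bound on
the supremum norm, by itself. The reason is that the squared norms
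$|\pi_l\Theta_j|^2$ have, to first order in the step size, a drift proportional to
$-\cD_N$, which is nonpositive by Theorem~\ref{t:local}. The homogeneity identity
behind this is well known; for ReLU networks it underlies the balancedness results
of Du, Hu, and Lee \cite{DHL18}.

Throughout this section let $\mathcal I=\{1,\ldots,\ell\}$ if $\act$ is the ReLU
function and $\mathcal I=\{\ell\}$ if $\act$ is bounded. Let $G(\theta)$ be the
gradient in \eqref{e:sgd} for a single Brownian path.

\begin{lemma}[Homogeneity]\label{l:homogeneous}
Let $\mu,\sigma,f,g$ be bounded $C^1$-functions with bounded derivatives. Then
\begin{enumerate}[(i)]
\item\label{h:euler} for all $\theta$ and $l\in\mathcal I$ it holds that
$\pi_l\theta\cdot G(\theta)=2(\cY_N^{v^\theta}-g(\cX_N))P_N^{v^\theta}$,
\item\label{h:size} it holds that $|y|\leq\kappa(\theta)$; for the ReLU function,
$v^\theta$ is $\kappa(\theta)$-Lipschitz and $|z^\theta_n(0)|\leq\kappa(\theta)$;
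for bounded $\act$ it holds that $\sup_x|z_n^\theta(x)|\leq\kappa(\theta)$, and
\item\label{h:moment} for $l\in\mathcal I$ the function
$\theta\mapsto\E[|\pi_lG(\theta)|^2]$ is bounded on every set on which
$\max_{i\in\mathcal I}|\pi_i\theta|$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:homogeneous}]
Fix $n$ and an input $x_0$, and write $a_i=A_{n,i}x_{i-1}+b_{n,i}$ and
$x_i=\act(a_i)$, so that $z_n^\theta(x_0)=a_\ell$. Let dots denote the chain-rule
derivatives in the direction $\pi_l\theta$. Then $\dot x_{l-1}=0$ and
$\dot a_l=a_l$. If $l<\ell$, then $\act$ is the ReLU function and
$\act'(t)t=\act(t)$ for all $t$. So $\dot a_i=a_i$ implies
$\dot a_{i+1}=A_{n,i+1}x_i+b_{n,i+1}=a_{i+1}$. In all cases
$\dot a_\ell=a_\ell$ and $\dot y=y$, which proves \eqref{h:euler}.

For the ReLU function the Lipschitz constant of $z^\theta_n$ is at most
$\prod_i|A_{n,i}|$, and $|a_i|\leq|\pi_i\theta|(1+|x_{i-1}|)$ for all $i$. For
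bounded $\act$ we use the latter inequality for $i=\ell$ together with
$|x_{\ell-1}|\leq\sqrt{w_{\ell-1}}\sup|\act|$. This proves \eqref{h:size}.

On a set as in \eqref{h:moment}, all parameters are bounded in the ReLU case. For
bounded $\act$, the vector $\pi_\ell G(\theta)$ depends on the hidden parameters
only through the bounded vectors $x_{\ell-1}$. In both cases the chain rule bounds
$|\pi_lG(\theta)|$ by a fixed polynomial in $\max_n|\cX_n|$ and
$\max_n|\Delta W_n|$. This proves \eqref{h:moment}.
\end{proof}

\begin{theorem}[Trapping of SGD]\label{t:sgd}
Assume Setting~\ref{set:example}, let $c$ be as in Theorem~\ref{t:local}, let
$\lambda>0$ and $N\in14\N$, and consider \eqref{e:sgd} for the data
$\mu$, $\sigma$, $\lambda f(t,x,y/\lambda)$, $\lambda g$. Assume that
$\kappa(\theta_0)<c\lambda$. Then there exists $C\in(0,\infty)$, independent of
the step sizes and the batch sizes, such that
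\[
\P\biggl(\kappa(\Theta_j)<c\lambda\text{ for all }j\ \text{ and }\
\sum_{j\geq0}\gamma_j\|v^{\Theta_j}\|^2<\infty\biggr)\geq1-C\sum_{j\geq0}\gamma_j^2.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:sgd}]
In this proof $C$ may depend on everything except the step sizes and the batch
sizes. We may assume that $\sum_j\gamma_j^2<\infty$. The loss for the scaled data
is $\lambda^2\cL_N(v/\lambda)$, and its radial derivative is
$\cD(v)=\lambda^2\cD_N(v/\lambda)$. The function $\kappa$ is continuous and
nondecreasing in the numbers $|\pi_l\theta|$, $l\in\mathcal I$. Hence there is
$\delta_0>0$ such that $\kappa<c\lambda$ on
\[
\mathcal K=\{\theta\colon|\pi_l\theta|\leq|\pi_l\theta_0|+\delta_0
\text{ for all }l\in\mathcal I\}.
\]
For $\theta\in\mathcal K$, Lemma~\ref{l:homogeneous}\eqref{h:size} shows that
$v^\theta/\lambda$ satisfies condition \eqref{b} or \eqref{c} of
Theorem~\ref{t:local}. Thus
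\begin{equation}\label{e:drift}
\cD(v^\theta)\geq2c\|v^\theta\|^2\qquad\text{for all }\theta\in\mathcal K.
\end{equation}

Let $\mathfrak t=\inf\{j\colon\Theta_j\notin\mathcal K\}$ and
$\xi_j=\pi_l\Theta_j\cdot G_j-\cD(v^{\Theta_j})$. By
Lemma~\ref{l:homogeneous}\eqref{h:euler}, $\xi_j$ does not depend on
$l\in\mathcal I$. By \eqref{e:radial} and
Lemma~\ref{l:homogeneous}\eqref{h:moment}, the variables
$\xi_j\mathbf 1_{\{j<\mathfrak t\}}$ are martingale differences with second
moments at most $C$. Let
\[
\Xi=\sup_{i\geq0}\biggl|\sum_{j<\min\{i,\mathfrak t\}}\gamma_j\xi_j\biggr|,
\qquad
\Sigma=\sum_{l\in\mathcal I}\sum_{j<\mathfrak t}\gamma_j^2|\pi_lG_j|^2.
\]
Doob's inequality and Lemma~\ref{l:homogeneous}\eqref{h:moment} give
\begin{equation}\label{e:noise}
\E[\Xi^2]+\E[\Sigma]\leq C\sum_{j\geq0}\gamma_j^2.
\end{equation}
Since $V_j=\sum_{i\leq j}\beta^{j-i}\gamma_iG_i$, Young's convolution inequality
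shows for $l\in\mathcal I$ that
\begin{equation}\label{e:velocity}
\sum_{j<\mathfrak t}|\pi_lV_j|^2\leq(1-\beta)^{-2}\,\Sigma.
\end{equation}

Next, let $\hat\Theta_j=\Theta_j-\frac\beta{1-\beta}V_{j-1}$. Then
$\hat\Theta_0=\theta_0$ and
$\hat\Theta_{j+1}=\hat\Theta_j-\frac{\gamma_j}{1-\beta}G_j$. Therefore
\begin{align*}
|\pi_l\hat\Theta_{j+1}|^2-|\pi_l\hat\Theta_j|^2
&=-\frac{2\gamma_j}{1-\beta}\bigl(\cD(v^{\Theta_j})+\xi_j\bigr)\\
&\quad+\frac{2\beta\gamma_j\,\pi_lV_{j-1}\cdot\pi_lG_j+\gamma_j^2|\pi_lG_j|^2}{(1-\beta)^2}.
\end{align*}
We sum this identity and use \eqref{e:drift}, \eqref{e:velocity}, and the
Cauchy--Schwarz inequality. For all finite $i\leq\mathfrak t$ and all
$l\in\mathcal I$ we obtain
\begin{equation}\label{e:energy}
\begin{split}
|\pi_l\hat\Theta_i|^2+4c\sum_{j<i}\gamma_j\|v^{\Theta_j}\|^2
&\leq|\pi_l\theta_0|^2+C(\Xi+\Sigma),\\
|\pi_l\Theta_i-\pi_l\hat\Theta_i|&\leq C\sqrt\Sigma.
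\end{split}
\end{equation}
Consequently there is $\eps>0$, independent of the step sizes and batch sizes,
such that on the event $\{\Xi\leq\eps,\ \Sigma\leq\eps\}$ we have
$\Theta_i\in\mathcal K$ for all finite $i\leq\mathfrak t$. On this event
$\mathfrak t=\infty$, and \eqref{e:energy} bounds
$\sum_j\gamma_j\|v^{\Theta_j}\|^2$. By \eqref{e:noise} and Markov's inequality,
the complement of the event has probability at most $C\sum_j\gamma_j^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mu,\sigma,f_1,g_1$ be the coefficients $\mu,\sigma,f,g$ of
Setting~\ref{set:example}, so that $d=D+6=2k+9$, and let $c$ be as in
Theorem~\ref{t:local}. Passing from $\lambda=1$ to a general $\lambda$ multiplies
$(Y,Z)$ by $\lambda$ and replaces $\cL_N(v)$ by $\lambda^2\cL_N(v/\lambda)$. Thus
\eqref{i:wrong} and \eqref{i:good} follow from Lemma~\ref{l:solution} and
Proposition~\ref{p:stationary}\eqref{st:res}, and \eqref{i:min} follows from
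Theorem~\ref{t:local} with $r=\lambda r_{\Lambda/\lambda}$. On the event in
Theorem~\ref{t:sgd} we have $|y_j|\leq\kappa(\Theta_j)<\lambda$ for all $j$,
whereas $Y_0\leq-3\lambda$. This proves \eqref{i:sgd}.
\end{proof}

\end{document}
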